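# A short proof of the classification of sums of two square-zero selfadjoint or skew-selfadjoint operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Seguins Pazzis determined which selfadjoint or skew-selfadjoint operators on an orthogonal, symplectic or Hermitian space are sums of two square-zero operators of the same kind. We give a short, self-contained proof of the whole classification, including its characteristic 2 cases. The hardest step of the original proof is the necessity of a Witt-theoretic condition on the nilpotent part. We deduce it directly from the fact that a sum of two totally isotropic subspaces has Witt class zero.

## 1. Introduction

**Known results.** An endomorphism of a finite-dimensional vector space is a sum of two square-zero endomorphisms if and only if each of its invariant factors is even or odd (Wang and Wu [8], Botha [1]). De la Cruz treated complex Hamiltonian and skew-Hamiltonian matrices (see [5, §1.1]). De Seguins Pazzis [5] obtained the classification over general fields, which is Theorem 1 below.

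I know of no proof other than that of [5]. There, the invertible part is handled by computing the invariants of "boxed sums" of forms. For the nilpotent part, necessity is reduced to the case $u^3=0$ by an induction on subquotients, and that case is settled by a six-step analysis of indecomposable split pairs. The Hermitian case is then adapted separately. The later paper [6] adapts the same method to products of unipotent isometries.

**What is new.** The theorem is that of [5]. The contribution is a simpler proof, with three ingredients.

1. A direct proof of the Witt condition for all block sizes at once (Proposition 2). It replaces §§5.4–5.6 of [5] and their Hermitian counterpart.
2. A criterion for splitting in terms of two isotropic subspaces (Lemma 3). It verifies all the required examples without matrix computations.
3. One cyclic model, whose invariants are given by the single formula (5). It replaces the computations with boxed sums, in the bilinear and Hermitian cases together.

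From [5] I keep the invariants, the strategy of realizing them by split examples, the hyperbolic examples, and the idea of coupling Jordan blocks of sizes $2k\pm1$. The elementary observations on stable subspaces, the decomposition (6) and the map $s$ in §6 also appear there. No result of [5] is assumed. Even the classical classification of pairs, which [5] quotes, is proved here in the form needed.

We use only the structure theorem for $F[t]$-modules and these textbook facts about forms over a field [4]:

- Nondegenerate alternating forms are hyperbolic, and hyperbolic forms of a given symmetry are determined by their rank.
- Symmetric forms in characteristic not 2, and Hermitian or skew-Hermitian forms for a nontrivial involution, have orthogonal bases and satisfy Witt's decomposition and cancellation theorems.

## 2. The theorem

Let $F$ be a field with an involution $\lambda\mapsto\bar\lambda$, possibly trivial, and let $K$ be its fixed field. A *pair* $(b,u)$ on a finite-dimensional space $V$ consists of a nondegenerate sesquilinear form $b$, linear in the second variable, and an endomorphism $u$, such that
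$$b(y,x)=\varepsilon\,\overline{b(x,y)},\qquad u^*=\eta u .$$
Here $u^*$ is the adjoint. We consider five types.

| Type | Involution | $\varepsilon$ | $\eta$ | Further requirement |
|---|---|---|---|---|
| $\mathrm O_+$ | trivial | $1$ | $1$ | $\operatorname{char}F\ne2$ |
| $\mathrm O_-$ | trivial | $1$ | $-1$ | $\operatorname{char}F\ne2$ |
| $\mathrm{Sp}_-$ | trivial | $-1$ | $-1$ | $\operatorname{char}F\ne2$ |
| $\mathrm{Sp}_+$ | trivial | $-1$ | $1$ | $b(x,x)=b(x,ux)=0$ for all $x$ |
| $\mathrm U$ | nontrivial | $1$ | $1$ | none |

The pair *splits* if $u=a_1+a_2$, where $a_1^2=a_2^2=0$ and both $(b,a_i)$ have the same type as $(b,u)$. Orthogonal sums of split pairs split.

We call a subspace *isotropic* if $b$ vanishes identically on it. A nondegenerate space is *hyperbolic* if it is a direct sum of two isotropic subspaces. If $a^*=\eta a$, then $a^2=0$ if and only if $aV$ is isotropic.

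### Invariants

Let $R=F[t]$ act on $V$ through $u$. Put $g^*=\bar g(\eta t)$, so that $b(gx,y)=b(x,g^*y)$. A *prime* is a monic irreducible $p\in R$. Put $p^{\rm op}=(-1)^{\deg p}p(-t)$, and let $p^\dagger$ be the prime proportional to $p^*$. Thus $p^\dagger=\bar p$ if $\eta=1$, and $p^\dagger=p^{\rm op}$ if $\eta=-1$. In characteristic not 2, $p=p^{\rm op}$ exactly when $p$ is even or $p=t$.

For $k\ge1$, the quotient
$$V_{p,k}=\ker p^k\big/\big(\ker p^{k-1}+(pV\cap\ker p^k)\big)$$
is a vector space over $E_p=R/(p)$. Its dimension is the *Jordan number* $n_{p,k}$, the number of summands $R/(p^k)$ of $V$. An operator and its adjoint have the same rank, so $n_{p,k}=n_{p^\dagger,k}$.

Let $e_p(g)$ be the constant term of the remainder of $g$ modulo $p$. The pairing $(g,h)\mapsto e_p(gh)$ on the field $E_p$ is nondegenerate. When $p=p^\dagger$, we can therefore define an $E_p$-valued form $B_{p,k}$ on $V_{p,k}$ by
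$$e_p\big(g\,B_{p,k}(x,y)\big)=b(x,g\,p^{k-1}y)\qquad(g\in R,\ \ x,y\in\ker p^k).\tag{1}$$
It is well defined and nondegenerate because $(\ker p^k)^\perp=p^kV$. It is sesquilinear for the involution $*$ of $E_p$. It is $\varepsilon$-Hermitian if $p\ne t$, and $\varepsilon\eta^{k-1}$-Hermitian if $p=t$. This is the invariant $(b,u)_{p,k}$ of [5]. All these invariants respect orthogonal sums.

In types $\mathrm O_\pm$ and $\mathrm U$, put, for $k\ge0$,
$$C_k=\eta^kB_{t,2k+1},\qquad A_k=\text{the anisotropic part of }C_k\perp C_{k+1}\perp\cdots .$$

Consider the following conditions, each imposed for all $k$.

- **(W)** $-A_{k+1}$ is isometric to a subform of $C_k$.
- **(J)** If $\operatorname{char}F\ne2$, then $n_{p,k}=n_{p^{\rm op},k}$ for all $p$. If $\operatorname{char}F=2$, then $n_{p,k}=0$ whenever $k$ is odd, $p\ne t$ and $p$ is not even.
- **(E)** For every even prime $p$ lying in $K[t]$, the form $B_{p,k}$ has a diagonalization whose entries are classes of odd polynomials of $K[t]$.
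- **(S)** For every prime $p$ lying in $K[t]$ with $p\ne p^{\rm op}$,
$$B_{p^{\rm op},k}\cong(-1)^{1+(k-1)\deg p}B_{p,k},$$
where $E_p$ is identified with $E_{p^{\rm op}}$ by $\sigma:g(t)\mapsto g(-t)$.

**Theorem 1** (de Seguins Pazzis).

**(a)** *A pair of type $\mathrm O_+$ or $\mathrm U$ splits if and only if* (W), (J), (E) *and* (S) *hold.*

**(b)** *A pair of type $\mathrm O_-$ splits if and only if* (W) *holds, all $B_{p,k}$ with $p$ even are hyperbolic, and all $n_{p,k}$ with $p\ne t$ are even.*

**(c)** *Every pair of type $\mathrm{Sp}_-$ splits.*

**(d)** *For a pair of type $\mathrm{Sp}_+$, the following are equivalent:* (i) *it splits;* (ii) *$u$ is a sum of two square-zero endomorphisms;* (iii) *every invariant factor of $u$ is even or odd. If $\operatorname{char}F\ne2$, they are also equivalent to:* (iv) *$u$ is similar to $-u$;* (v) *$u$ is conjugate to $-u$ by an isometry of $b$.*

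This comprises Theorems 1.7, 1.8, 1.12–1.16 and 6.3–6.7 of [5]. There, (W) is phrased with "Witt-simplifies", and (E) with "skew-representable" or "odd-representable". The exception $p\ne t$ in (J) is omitted in the statement of [5, Theorem 6.7], but it is clearly intended, since $u=0$ splits.

## 3. The Witt condition is necessary

Suppose that $u=a_1+a_2$ with $a_1^2=a_2^2=0$. Then
$$a_1u=ua_2,\qquad a_2u=ua_1,\tag{2}$$
so every $I_k=u^kV$ is stable under $a_1$ and $a_2$.

In the rest of this section the type is $\mathrm O_\pm$ or $\mathrm U$. For a subspace $X\subset V$, let $[X]$ be the Witt class of its nondegenerate quotient $X/(X\cap X^\perp)$. We need two facts:
$$[Y]=[X]+[Y\cap X^\perp]\quad\text{if }X\subset Y,\tag{3}$$
$$[L+M]=0\quad\text{if $L$ and $M$ are isotropic.}\tag{4}$$

To prove (3), divide by the radical of $Y$, which changes none of the three terms. Write $X=X_0\perp N$ with $X_0$ nondegenerate and $N$ isotropic, and write $Y=X_0\perp Y'$. Then $Y\cap X^\perp=Y'\cap N^\perp$, and $Y'$ is the orthogonal sum of a hyperbolic space and a copy of $(Y'\cap N^\perp)/N$.

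To prove (4), note that the images of $L$ and $M$ span the nondegenerate quotient of $L+M$. Being isotropic, each has at most half its dimension. So they are complementary, and the quotient is hyperbolic.

**Proposition 2.** *A split pair of type $\mathrm O_\pm$ or $\mathrm U$ satisfies* (W).

*Proof.* Put
$$S_k=a_1I_k+a_2I_k,\qquad G_k=I_k\cap I_{k+1}^\perp=u^k(\ker u^{2k+1}).$$
Then $I_{k+1}\subset S_k\subset I_k$, and $[S_k]=0$ by (4).

Since $b(u^kx,u^ky)=\eta^kb(x,u^{2k}y)$, the nondegenerate quotient of $G_k$ is $C_k$. Hence (3) gives $[I_k]=[I_{k+1}]+[C_k]$. For large $k$ we have $I_{k+1}=S_k=I_k$, so $[I_k]=0$. Therefore $[I_k]=[A_k]$ for all $k$.

Now apply (3) to $I_{k+1}\subset S_k$:
$$[S_k\cap I_{k+1}^\perp]=[S_k]-[I_{k+1}]=[-A_{k+1}].$$
As $-A_{k+1}$ is anisotropic, the subspace $S_k\cap I_{k+1}^\perp$ of $G_k$ contains a copy of it. This copy is nondegenerate, so it embeds in the nondegenerate quotient $C_k$ of $G_k$. ∎

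## 4. A splitting criterion and three models

**Lemma 3.** *A pair splits if and only if there are isotropic subspaces $L,M$ such that*
$$uV\subset L+M,\qquad u(L^\perp)\subset M .$$

*Proof.* Given a splitting, take $L=a_1V$ and $M=a_2V$, and note that $L^\perp=\ker a_1$.

Conversely, choose a projection $\pi$ onto $L$ whose kernel contains a complement of $L\cap M$ in $M$. Then $\pi M\subset M$. Put
$$a_1=\pi u\pi^*,\qquad a_2=u-a_1=(1-\pi)u+\pi u(1-\pi^*).$$
Both $(b,a_i)$ have the required type, since $b(x,a_1y)=b(\pi^*x,u\pi^*y)$. Clearly $a_1V\subset L$. We also have $(1-\pi)(L+M)\subset M$ and $(1-\pi^*)V=L^\perp$, so $a_2V\subset M$. Both images are isotropic, so $a_1^2=a_2^2=0$. ∎

Call a module $W$ *graded* if $W=W_0\oplus W_1$ with $tW_0\subset W_1$ and $tW_1\subset W_0$. If $f$ is even or odd, then $R/(f)$ is graded by the classes of even and of odd polynomials.

### The hyperbolic model $H(W)$, for every type

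Let $W$ be a finite-dimensional $R$-module. Let $W^\vee$ be the space of semilinear forms on $W$, with $(g\varphi)(x)=\varphi(g^*x)$. Define the pair $H(W)$ on $W\oplus W^\vee$ by making both summands isotropic and setting $b(x,\varphi)=\varphi(x)$.

Any pair that is a direct sum of two isotropic submodules $W,W'$ is isometric to $H(W)$, because $b$ identifies $W'$ with $W^\vee$. Comparing annihilators and dimensions gives $(R/(f))^\vee\cong R/(f^*)$. Every form $B_{p,k}$ of $H(W)$ is hyperbolic, since $W_{p,k}$ and $(W^\vee)_{p,k}$ are complementary isotropic subspaces.

*If $W$ is graded, then $H(W)$ splits.* Indeed, let $W_i^\circ\subset W^\vee$ be the annihilator of $W_i$. Lemma 3 applies to $L=W_0\oplus W_0^\circ=L^\perp$ and $M=W_1\oplus W_1^\circ$.

### The cyclic model $P(f,c)$, for types $\mathrm O_+$, $\mathrm{Sp}_-$ and $\mathrm U$

In these types $\varepsilon=\eta$. For monic $f$, let $\rho_f(g)$ be the coefficient of $t^{\deg f-1}$ in the remainder of $g$ modulo $f$. The pairing $\rho_f(gh)$ on $R/(f)$ is nondegenerate: multiply a nonzero remainder by the power of $t$ that raises its degree to $\deg f-1$. Also $\rho_{fm}(gm)=\rho_f(g)$ for monic $m$.

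Let $f,c\in K[t^2]$ be coprime, with $f$ monic and nonconstant. Define $P(f,c)$ on the module $R/(f)$ by
$$b(g,h)=\rho_f(c\,g^*h).$$
As $\deg f-1$ is odd, $\rho_f(g^*)=\eta\,\overline{\rho_f(g)}$, so this is a pair of the required type. Moreover $\rho_f$ vanishes on even polynomials. The even classes and the odd classes thus form complementary isotropic subspaces $L=L^\perp$ and $M$. *By Lemma 3, $P(f,c)$ splits.*

Suppose that $p=p^\dagger$ and $f=p^km$, with $k\ge1$ and $p\nmid m$. Then $V_{p,k}$ is the line spanned by $m$, and (1) reads
$$e_p\big(gB_{p,k}(m,m)\big)=\rho_f(c\,m^*g\,p^{k-1}m)=\rho_p(c\,m^*g).$$
We have $\rho_t=e_t$. For $p\ne t$ we have $\rho_p(g)=-e_p(tg)/p(0)$, as one checks on $1,t,\dots,t^{\deg p-1}$. Hence
$$B_{p,k}\cong\langle\gamma c\rangle,\qquad\text{where }\ \gamma=\begin{cases}m^*&\text{if }p=t,\\ -t\,m^*/p(0)&\text{if }p\ne t.\end{cases}\tag{5}$$
The factor $\gamma$ is nonzero in $E_p$ and does not depend on $c$.

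### The twisted model $T(k,\alpha)$, for types $\mathrm O_\pm$ and $\mathrm U$

Let $k\ge1$ and $\alpha\in K^\times$. Take $V=Rx\perp Ry$, where $Rx\cong R/(t^{2k+1})$, $Ry\cong R/(t^{2k-1})$, and
$$b(u^ix,u^jx)=\eta^{i-k}\alpha\,\delta_{i+j,2k},\qquad b(u^iy,u^jy)=-b(u^{i+1}x,u^{j+1}x).$$
The only nonzero form invariants are $C_k=\langle\alpha\rangle$ and $C_{k-1}=\langle-\alpha\rangle$.

Choose $\lambda\ne1$ with $\lambda\bar\lambda=1$. One can take $\lambda=-1$ in types $\mathrm O_\pm$, and $\lambda=\mu/\bar\mu$ with $\mu\notin K$ in type $\mathrm U$. Put $z=ux+y$ and $w=ux+\lambda y$. Both $Rz$ and $Rw$ are isotropic, and $b(u^iz,u^jw)=0$ when $i+j$ is odd. Therefore
$$L=F[u^2]z+F[u^2]uw,\qquad M=F[u^2]w+F[u^2]uz$$
are isotropic, and clearly $uL\subset M$.

The projection of $L$ to $Rx$ contains $ux,\dots,u^{2k}x$. So $\dim L\ge2k=\frac12\dim V$, and $L=L^\perp$. Finally, $L+M=Rux+Ry\supset uV$. *By Lemma 3, $T(k,\alpha)$ splits.*

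## 5. Two classical lemmas

These lemmas are included to make the proof self-contained. The first is proved by the standard method of lifting isometries modulo a nilpotent ideal (compare [2], [7]). For the second, see [3].

**Lemma 4.** *In types $\mathrm O_\pm$, $\mathrm{Sp}_-$ and $\mathrm U$, the numbers $n_{p,k}$ and the isometry classes of the forms $B_{p,k}$ determine the pair up to isometry.*

*Proof.* The primary components $V_p$ and $V_q$ are orthogonal unless $q=p^\dagger$. If $p\ne p^\dagger$, then $V_p\oplus V_{p^\dagger}\cong H(V_p)$, which is determined by the Jordan numbers. So assume $V=V_p$ with $p=p^\dagger$.

Write $V=\bigoplus_kM_k$ with $M_k$ free over $R/(p^k)$. Then $V_{p,k}=M_k/pM_k$. Given a second pair with the same invariants, decompose it likewise and lift the isometries between the forms $B_{p,k}$ to module isomorphisms $M_k\to M_k'$. We are reduced to two forms $b,b'$ on one module that induce the same forms $B_{p,k}$.

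Write $b'(x,y)=b(x,(1+v)y)$. Then $v$ is $R$-linear and $b$-selfadjoint, and it induces zero on each $V_{p,k}$. These spaces are the successive quotients of the filtration of $V/pV$ by the images of the $\ker p^k$. Hence $v$ is nilpotent on $V/pV$, and therefore on $V$.

Choose $\theta\in F$ with $\theta+\bar\theta=1$, which is possible in these types. The module automorphism $h=1-\theta v$ satisfies
$$h^*(1+v)h=1+v',\qquad v'\in v^2F[v].$$
Replacing $b'$ by $b'(h\,\cdot,h\,\cdot)$ replaces $v$ by $v'$. After finitely many repetitions, $v=0$. ∎

**Lemma 5.** *Every pair of type $\mathrm{Sp}_+$ is isometric to some $H(W)$, and $W^\vee\cong W$.*

*Proof.* The number $b(x,u^jx)$ has the form $b(y,y)$ or $b(y,uy)$, so it is zero. Thus every cyclic submodule is isotropic.

The primary components are mutually orthogonal, so assume $p^kV=0\ne p^{k-1}V$. Choose $x,y$ with $b(x,p^{k-1}y)\ne0$. Then $Rx\cong Ry\cong R/(p^k)$. Every nonzero submodule of $Ry$ contains $p^{k-1}y$, so $Ry\cap(Rx)^\perp=0$. Hence $Rx+Ry$ is a nondegenerate direct sum of two isomorphic isotropic submodules. Split it off and use induction. ∎

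## 6. The remaining conditions are necessary

Let $u=a_1+a_2$ with $a_1^2=a_2^2=0$. The remaining conditions concern only primes $p\ne t$. By (2), we may replace $V$ by $u^NV=\bigoplus_{p\ne t}V_p$ for large $N$. So assume that $u$ is invertible.

Put $L=a_1V$. By (2), $uL=a_2V$ and $u^2L=L$. Since $V=uV\subset L+uL$ and $\dim L\le\frac12\dim V$, we get
$$V=L\oplus uL.\tag{6}$$
Thus $V\cong R\otimes_{F[t^2]}L$. Decomposing $L$ into invariant factors over $F[t^2]$ shows that *all invariant factors of $V$ are even*. The form has not been used so far. Restoring the nilpotent part only multiplies invariant factors by powers of $t$, so this proves (ii)⇒(iii) in (d).

From now on, assume that $u=a_1+a_2$ is a splitting of the pair. Then $L$ and $uL$ are isotropic.

**Condition (J).** Let $f=p^km$ be even, with $k\ge1$ and $p\nmid m$. Since $f(-t)=f(t)$, the prime $p^{\rm op}$ also has multiplicity $k$ in $f$. In characteristic 2, the derivative of $f$ vanishes, so $p$ divides $kp'$. Hence $k$ is even, or $p'=0$ and $p$ is even.

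**Condition (S), in types $\mathrm O_+$ and $\mathrm U$.** Let $s$ be $1$ on $L$ and $-1$ on $uL$. Then $su=-us$ and $b(sx,sy)=-b(x,y)$. So $s$ induces a $\sigma$-semilinear bijection $V_{p,k}\to V_{p^{\rm op},k}$, and
$$b\big(sx,\ \sigma(g)(p^{\rm op})^{k-1}sy\big)=(-1)^{1+(k-1)\deg p}\,b(x,gp^{k-1}y).$$
Since $e_{p^{\rm op}}\circ\sigma=e_p$, condition (S) follows from (1).

**Condition (E), in types $\mathrm O_+$ and $\mathrm U$.** Let $p\in K[t]$ be an even prime. Then $E_p=E^0\oplus tE^0$, where $E^0$ is the subfield of even classes, and $e_p$ vanishes on $tE^0$. By dimension, $tE^0$ is the orthogonal of $E^0$ for the pairing $e_p(gh)$.

As $p(u)$ preserves both summands of (6), we have $V_{p,k}=\Lambda\oplus t\Lambda$, where $\Lambda$ is the image of $L\cap\ker p^k$. So an $E^0$-basis of $\Lambda$ is an $E_p$-basis of $V_{p,k}$.

For $x,y\in L\cap\ker p^k$, the right side of (1) vanishes for all even $g$. Hence $B_{p,k}(x,y)\in tE^0$. Thus $t^{-1}B_{p,k}$ restricts to an $E^0$-valued symmetric or Hermitian form on $\Lambda$. Diagonalize it. The diagonal entries are even classes fixed by $*$, so they are classes of elements of $K[t^2]$. This proves (E).

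**Type $\mathrm O_-$.** By (6), the form $\omega(x,y)=b(x,uy)$ is nondegenerate on $L$. Since $b(x,ux)=b(x,u^3x)=0$, the pair $(\omega,u^2)$ on $L$ has type $\mathrm{Sp}_+$. By Lemma 5, $L=X\oplus X'$ for two isomorphic $\omega$-isotropic $F[t^2]$-submodules. Then
$$V=(X\oplus uX)\oplus(X'\oplus uX')$$
is a direct sum of two isomorphic $b$-isotropic $R$-submodules. So all its Jordan numbers are even and all its forms $B_{p,k}$ are hyperbolic.

Together with Proposition 2, this proves necessity in (a) and (b).

## 7. Sufficiency

### Parts (a), (b) and (c)

Assume the stated conditions. By Lemma 4, it suffices to build an orthogonal sum of split pairs with the given invariants. Each invariant falls under exactly one of the following four cases, and the models used in each case contribute to no other invariants.

**Case 1: $p=t$, odd block sizes, types $\mathrm O_\pm$ and $\mathrm U$.** By (W), $C_k\cong(-A_{k+1})\perp D_k$ for some form $D_k$. Its Witt class is $[C_k]+[A_{k+1}]=[A_k]$. Hence
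$$C_k\cong(-A_{k+1})\perp A_k\perp Z_k,\qquad Z_k\text{ hyperbolic}.$$
Take the orthogonal sum of:

- the zero operator on $A_0$;
- for each $k\ge1$, one $T(k,\alpha)$ for each entry $\alpha$ of a diagonalization of $A_k$;
- for each $k\ge0$, $\frac12\dim Z_k$ copies of $H(R/(t^{2k+1}))$.

This realizes all the $C_k$ at once.

**Case 2: $p=t$, with $k$ even in type $\mathrm O_-$ or $k$ odd in type $\mathrm{Sp}_-$.** Here $B_{t,k}$ is alternating, hence hyperbolic. Take $n_{t,k}/2$ copies of $H(R/(t^k))$.

**Case 3: $p\ne t$, type $\mathrm O_-$.** For each set $\{p,p^{\rm op}\}$ and each $k$, put $f=p^k$ if $p$ is even, and $f=(pp^{\rm op})^k$ otherwise. Then $f$ is even. Take $n_{p,k}/2$ copies of $H(R/(f))$.

**Case 4: types $\mathrm O_+$, $\mathrm{Sp}_-$ and $\mathrm U$, with $p\ne t$ or $k$ even.** Fix $k$ and a set of primes $\Omega=\{p,\bar p,p^{\rm op},\bar p^{\,\rm op}\}$. The number $n=n_{q,k}$ is the same for all $q\in\Omega$. This follows from $n_{q,k}=n_{q^\dagger,k}$, together with (J) in types $\mathrm O_+$ and $\mathrm U$. Assume $n>0$, and put
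$$f=\prod_{q\in\Omega}q^k\in K[t].$$
This polynomial is even. That is clear if $p$ is even or $p=t$. Otherwise, in characteristic not 2 the factors pair off as $qq^{\rm op}$, and in characteristic 2 the exponent $k$ is even by (J).

If $p\ne p^\dagger$, no form is attached to any member of $\Omega$. Take $n$ copies of $P(f,1)$.

If $p=p^\dagger$, then $p\in K[t]$. Diagonalize $B_{p,k}\cong\langle\beta_1,\dots,\beta_n\rangle$. The $\beta_i$ lie in the field $K[t]/(p)$, and so does the factor $\gamma$ of (5). We claim that, for a suitable diagonalization, each $\beta_i/\gamma$ is the class of some $c_i\in K[t^2]$.

- Suppose that $p$ is even. Then $\gamma=-t/p(0)$. The $\beta_i$ can be taken to be odd classes: by (E) in types $\mathrm O_+$ and $\mathrm U$, and because $\beta_i^*=-\beta_i$ in type $\mathrm{Sp}_-$.
- Suppose that $p$ is not even. Write $p=p_0(t^2)+tp_1(t^2)$, where $p_1(t^2)$ is nonzero and has degree less than $\deg p$. The image of $K[t^2]$ in $K[t]/(p)$ is a subfield containing $t=-p_0(t^2)/p_1(t^2)$. So it is the whole field.

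This proves the claim. Each $c_i$ is even and prime to $p$, hence prime to $f$. By (5), the split pair
$$P(f,c_1)\perp\dots\perp P(f,c_n)$$
has the required form $B_{p,k}$. If $p^{\rm op}\ne p$, the type is $\mathrm O_+$ or $\mathrm U$. The model then satisfies (S) by §6, and the given pair satisfies (S) by hypothesis, so the forms $B_{p^{\rm op},k}$ agree too.

This proves (a), (b) and (c).

### Part (d)

The implication (i)⇒(ii) is trivial, and (ii)⇒(iii) was proved in §6.

Assume (iii). By Lemma 5, the pair is $H(W)$ with $V\cong W\oplus W$. So every invariant factor of $W$ is even or odd. Hence $W$ is graded and $H(W)$ splits, which is (i).

Now let $\operatorname{char}F\ne2$, still assuming (iii). The subspaces $W_0\oplus W_1^\circ$ and $W_1\oplus W_0^\circ$ are orthogonal and complementary, and $u$ maps each into the other. The map equal to $1$ on the first and $-1$ on the second is therefore an isometry conjugating $u$ to $-u$. This gives (v), which implies (iv).

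Finally, (iv) implies $f(-t)=\pm f(t)$ for every invariant factor $f$, which is (iii). The proof of Theorem 1 is complete. ∎
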